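\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newcommand{\as}{\alpha_s}
\newcommand{\zb}{\bar z}
\newcommand{\ROC}{\mathrm{ROC}}

\title{The Likelihood for $H\to gg$ Decays at Infinite Boost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the high-boost limit of optimal discrimination between $H\to gg$ decays and QCD jets. At leading power a QCD jet carries color, and its wide-angle radiation appears to allow perfect discrimination. We show that this contribution is overtaken by a power correction in which a parton outside the jet carries the color away. As a result, the best possible improvement of the signal-to-background ratio at fixed signal efficiency is $(p_\perp R/m_H)^{2+o(1)}$. This rate is attained, and no function of the jet's constituents exceeds it. QCD jets in the Higgs mass window approach the states created by the conserved currents and the stress tensor. Because the Higgs couples to the trace of the same tensor, discrimination within the window remains imperfect for every tagger. We calculate the limiting likelihood in the subjet energy fraction in closed form, and find that the optimal cut is opposite to that at fixed order. The derivation uses standard factorization and leading-logarithmic resummation. The asymptotic regime lies far above LHC energies.
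\end{abstract}

\tableofcontents

\section{Introduction}

The decay of the Higgs boson to gluons offers no flavor tag. A boosted $H\to gg$ jet differs from a QCD jet of the same mass mainly through its kinematics and its color, both of which can be calculated. It is therefore a good problem in which to ask how well any classifier can perform. By the Neyman-Pearson lemma \cite{NP}, the answer is fixed by the likelihood ratio.

Larkoski constructed this likelihood order by order in the strong coupling \cite{Larkoski}. At leading order, cuts on the jet mass and the softer subjet's energy fraction $z$ improve the signal-to-background ratio $S/B$ by a boost-independent factor of order $1/\as$. At next-to-leading order he introduced the observable $d_2/z^2$, which gains a factor of several hundred in simulation, and argued that it becomes a perfect discriminant at infinite boost. The same conclusion had been reached for $H\to b\bar b$ \cite{NLO}. Other work has developed color-sensitive taggers \cite{ring,Khosa} and resummed two-prong observables \cite{D2,DSS}. The optimal performance has also been estimated numerically with generative models \cite{Geuskens,SURF}, most recently for $H\to gg$ \cite{Koller}. To our knowledge, the analytic studies all work at leading power in the ratio of jet mass to transverse momentum, and the dependence of the true optimum on the boost has not been determined.

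Leading power is not enough for this question. A colored jet with fixed mass and growing energy must avoid radiating into a growing region of phase space, and the probability of this falls faster than any power. A quark or gluon can instead split into a narrow color-singlet pair and a third parton that lands outside the jet. This costs one power of $m_H^2/(p_\perp R)^2$, but the pair then has no wide-angle radiation to suppress. At high enough boost such pairs make up the whole background.

We calculate this contribution and resum it, with three results. First, at any fixed signal efficiency the optimal tagger improves $S/B$ by
\begin{equation}\label{eq:main}
\Delta\frac{S}{B}=\left(\frac{p_\perp R}{m_H}\right)^{2+o(1)},\qquad p_\perp R\to\infty\,,
\end{equation}
where the $o(1)$ stands for powers of logarithms. This is both a lower and an upper bound. Second, discrimination among jets in the mass window does not become perfect, for $d_2/z^2$ or for any other observable. Third, the limiting likelihood in $z$ is an explicit polynomial, which favors signal at small $z$. Along the way we give a family of observables whose leading-power rejection is parametrically larger than that of $d_2/z^2$, and find where that gain stops.

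Several ingredients are established in other contexts. Singlet parton pairs were proposed as a source of rapidity gaps in $e^+e^-$ collisions by Bjorken, Brodsky and Lu \cite{BBL}, and studied further in Refs.~\cite{LBK,EllisRoss}. Short-distance pairs also give the leading power correction to quarkonium production \cite{KMQS,FLMR}. Their amplitudes obey the Efremov-Radyushkin-Brodsky-Lepage (ERBL) equation \cite{ER,LB}, and the survival of the stress tensor under this evolution is known from two-pion production \cite{DGPT,DGP}. What is new here is the resulting high-boost solution of the tagging problem.

The paper is organized as follows. Section~\ref{sec:setup} states our assumptions. Section~\ref{sec:LP} treats colored jets at leading power. In Sec.~\ref{sec:NLP} we calculate the singlet amplitudes and their rate. In Sec.~\ref{sec:inf} we evolve them to infinite boost, construct the likelihood, and derive Eq.~\eqref{eq:main}. Section~\ref{sec:concs} concludes.

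\section{Nominal Assumptions}\label{sec:setup}

As in Ref.~\cite{Larkoski}, we study the hardest anti-$k_T$ jet, with radius $R$ and transverse momentum $p_\perp$, and require its squared mass to lie in a window of width $dm_H^2$ about $m_H^2$. We define
\begin{equation}
Q=p_\perp R\,,\qquad \rho=\frac{m_H^2}{Q^2}\,,\qquad L=\log\frac1\rho\,.
\end{equation}
Infinite boost means $Q\to\infty$ with $m_H$, the window, and the signal efficiency $x\in(0,1)$ fixed.

A tagger is any rule that accepts or rejects a jet in the window using its constituents. It need not be infrared and collinear (IRC) safe. It does not resolve the mass within the window, so background distributions are evaluated at $m_H$. The smallest fraction of all QCD jets that a tagger can accept is
\begin{equation}\label{eq:eps}
\epsilon_B(x)=P\cdot\ROC(x)\,,
\end{equation}
where $P$ is the probability for a QCD jet to lie in the window and $\ROC(x)$ is the optimal receiver operating characteristic curve within it. Signal jets lie in the window with probability tending to one, because the exterior of the jet subtends a solid angle of order $\rho$ in the Higgs rest frame. The improvement in $S/B$ is then $x/\epsilon_B(x)$.

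We make the following assumptions.
\begin{enumerate}
\item The background consists of unpolarized quark and gluon jets in QCD with $n_f=5$ massless flavors. Thus $C_F=4/3$, $C_A=N_c=3$, $T_R=1/2$ and $\beta_0=23/3$. The top quark is infinitely heavy, and the Higgs couples to $G^a_{\mu\nu}G^{a\,\mu\nu}$.
\item We take the collinear limit $R\ll1$ first. Radiation into the jet from the rest of the event is neglected.
\item We use the standard factorization for hard production of a low-mass singlet system \cite{LB,DGPT,KMQS}. At its leading power, the amplitude is a short-distance coefficient times a twist-two matrix element, and soft wide-angle gluons decouple from the singlet \cite{BPS}. We use this factorization and do not prove it.
\item Hard coefficients are calculated at tree level and evolved with one-loop anomalous dimensions. Soft radiation from partons outside the jet is described by the large-$N_c$ dipole cascade with a fixed transverse momentum cutoff $k_0$. These last approximations enter only the gap probability $G$ defined below; all other color factors are exact.
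\end{enumerate}

\section{Colored Jets at Leading Power}\label{sec:LP}

At leading power, radiation at angles much larger than the angle $\theta_{12}$ between the two prongs sees only their total color. This is the color of the initiating parton, with Casimir $C=C_F$ or $C_A$.

\subsection{Theoretical Analysis}

A soft gluon with energy fraction $z'$ and angle $\theta$ is emitted with probability
\begin{equation}\label{eq:soft}
dp=\frac{\as(k_t)C}{\pi}\,du\,dy\,,\qquad u=\log\frac1{z'}\,,\qquad y=\log\frac{\theta^2p_\perp^2}{m_H^2}\,,
\end{equation}
where $k_t=z'\theta p_\perp$. Between the prongs and the jet boundary, $0<y<L$. The mass cut forbids $u<y$.

We can forbid more of this region with the IRC safe observables
\begin{equation}
d^{(\nu)}=\sum_k z_k\left(\frac{\theta_{1k}\theta_{2k}}{\theta_{12}^2}\right)^{\nu},\qquad \nu\geq1\,.
\end{equation}
The sum runs over particles in the jet, and $1,2$ are the subjet axes. Both $z$ and $d^{(\nu)}$ are invariant under boosts along the jet. Fixed cuts $z>z_{\rm cut}$ and $d^{(\nu)}<d_{\rm cut}$ therefore have a boost-independent signal efficiency, which can be made as close to one as desired. On background they forbid $u<\nu y$, a triangle of area $\nu L^2/2$. At fixed coupling and leading-logarithmic accuracy, the fraction of colored jets that pass is
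\begin{equation}\label{eq:LP}
\epsilon_{\rm color}^{(\nu)}\simeq\exp\left(-\nu\,\frac{\as C}{2\pi}L^2\right).
\end{equation}
The mass cut alone corresponds to $\nu=1$.

For the infinite-boost limit we need the running coupling, and a bound that uses only perturbative scales. Consider emissions with $u<L/4$ and $m_H<k_t<\sqrt{m_HQ}$. They lie inside the jet, since $k_t<z'Q$. They violate the mass cut, since they add $k_t^2/z'$ to the squared mass. Their probability per unit $u$ is at least
\begin{equation}
b=\frac{2C_F}{\pi}\int_{m_H}^{\sqrt{m_HQ}}\frac{dk_t}{k_t}\,\as(k_t)=\frac{4C_F}{\beta_0}\log\frac{\as(m_H)}{\as(\sqrt{m_HQ})}\,.
\end{equation}
If the jet's color is unscreened for energy fractions above $e^{-\ell}$, its Sudakov factor therefore obeys
\begin{equation}\label{eq:sud}
\Delta(\ell)\leq\exp\left(-b\,\min[\ell,L/4]\right).
\end{equation}
Since $b\to\infty$ as $Q\to\infty$, colored jets enter the window with probability at most $\rho^{b/4}$, up to powers of $L$. This vanishes faster than any power of $\rho$.

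\subsection{Comparison with Earlier Results}

The observable of Ref.~\cite{Larkoski} is $d_2=d^{(2)}/(z(1-z))$. Dividing Eq.~\eqref{eq:LP} at $\nu=2$ by its value at $\nu=1$ gives $\exp(-\as CL^2/2\pi)$. Its first-order expansion reproduces the double logarithm found there for $d_2/z^2$. Any $\nu>2$ is parametrically better, raising the rejection of $d_2/z^2$ to the power $\nu/2$ as long as the forbidden emissions are perturbative. The same mechanism is known for other jet shapes \cite{DSS}. Leading power thus suggests no limit to the rejection, but it also shows that any power correction without a Sudakov factor will eventually dominate.

\section{Color-Singlet Jets at Next-to-Leading Power}\label{sec:NLP}

The lowest-order singlet jet comes from a $1\to3$ splitting. Two partons form a singlet of mass $m_H$, and the third is emitted at an angle $\theta>R$. Singlets made of more short-distance partons cost further powers of $\rho$.

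\subsection{Theoretical Analysis}

\paragraph{Amplitudes.}
Let the pair carry a fraction $\xi$ of the parent's energy. At leading order in $\rho$ its partons are exactly collinear, with momenta $zK$ and $\zb K$, where $\zb=1-z$. Until we construct the likelihood, $z\in[0,1]$ is the fraction of the first-named parton. We use light-cone gauge $n\cdot A=0$, write $p^+=n\cdot p$, and set $K^+=1$ and $K_\perp=0$. The third parton has momentum $k$, with
\begin{equation}
k^+=r\equiv\frac{1-\xi}{\xi}\,,\qquad s=2K\cdot k=r\,p_\perp^2\theta^2\,,\qquad k_\perp^2=rs\,.
\end{equation}
The full amplitude is $(2g^2/s)\,{\cal A}(\xi,z)$ times the amplitude to produce the parent. We take the parent to have positive helicity and $k_\perp$ along the first transverse axis. Diagrams in which the pair comes from a single gluon vanish by color.

For quarks we use the two-component light-cone rules \cite{LB}. Write transverse vectors as complex numbers and let $v=p_\perp/p^+$ for each line. On a positive-helicity quark line, the vertex, propagator and contact term are
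\begin{equation}\label{eq:rules}
-g\left[A(\bar v_{\rm out}-\bar v_g)+\bar A(v_{\rm in}-v_g)\right],\qquad \frac{q^+}{q^2}\,,\qquad \frac{g^2\bar AA}{q^+}\,.
\end{equation}
Here $q$ is the internal momentum, and $A$ acts first in the contact term. Each external quark gives a factor $\sqrt{|p^+|}$. An outgoing positive-helicity gluon has $(A,\bar A)=(\sqrt2,0)$. Reversing the gluon's helicity, making it incoming, or reversing the quark's helicity each exchanges $A$ and $\bar A$. We quote results in units of $2g^2$, without color or external factors.

For $q\to(gg)q$, let $w$ be the fraction of the gluon emitted second, so that $q^+=r+w$ and $q^2=ws$. With the gluon helicities listed in order of emission, Eq.~\eqref{eq:rules} gives
\begin{equation}
(+,-):\ \frac{r/w+1}{r+w}=\frac1w\,,\quad (-,+):\ \xi+\frac{1-\xi}{w}\,,\quad (+,+):\ \frac1w\,,\quad (-,-):\ \frac{1-\xi}{w}\,.
\end{equation}
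The amplitude is the sum over the two orderings.

For $q\to(q\bar q')q'$, the exchanged gluon has $q^+=r+\zb$ and $q^2=\zb s$. A positive-helicity line has transverse current $(J,\bar J)=2(v_{\rm in},\bar v_{\rm out})$. The exchange is $g^2[(J_1-2v_g)\cdot(J_2-2v_g)/q^2+4/(q^+)^2]$. For positive and negative helicity of $q'$, respectively, this gives
\begin{equation}
\frac{r/\zb-z/(1+r)+2}{(r+\zb)^2}=\frac{\xi(1+\xi\zb)}{\zb(1-\xi z)}\,,\qquad
\frac{rz/((1+r)\zb)+1}{(r+\zb)^2}=\frac{\xi^2}{\zb(1-\xi z)}\,.
\end{equation}
The pair's fermions lie on different lines here, which adds a minus sign relative to a pair on one line.

For $g\to(q\bar q)g$, the internal quark has $(q^+,q^2)=(r+z,zs)$ or $(-r-\zb,\zb s)$. For a positive-helicity quark the two orderings give $\xi+(1-\xi)/z$ and $-\xi$ if the final gluon has positive helicity. They give $\xi$ and $\xi z/\zb$ if it has negative helicity. Reversing the quark helicity exchanges $z\leftrightarrow\zb$ and changes the sign.

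For $g\to(gg)g$ we use real transverse indices. A gluon $(i,p^+)$ that becomes $(j,p'^+)$ by emitting a pair gluon $(l,w)$ has vertex
\begin{equation}
2g\left[\delta_{ij}k_l+\delta_{il}\,w\,k_j/p'^+-\delta_{jl}\,w\,k_i/p^+\right].
\end{equation}
Let the parent be $i$, the outside gluon $j$, and the pair gluons $(l,1-w)$ and $(m,w)$ in order of emission. Each ordering contributes two vertices joined by $1/(ws)$, together with the instantaneous and four-gluon terms
\begin{equation}
g^2\left[\delta_{il}\delta_{jm}\frac{(2+r-w)(r-w)}{(r+w)^2}+\delta_{ij}\delta_{lm}-\frac{\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}}{2}\right].
\end{equation}
Call the pair gluons $(\alpha,z)$ and $(\beta,\zb)$, and let $e$ be the unit vector along $k_\perp$. The sum of both orderings, in units of $2g^2$, is
\begin{align}
&\frac{2r}{z\zb}\delta_{ij}e_\alpha e_\beta
+2\left(\frac{\delta_{i\alpha}e_\beta}{\zb}+\frac{\delta_{i\beta}e_\alpha}{z}\right)e_j
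-2(1-\xi)\left(\frac{\delta_{j\alpha}e_\beta}{\zb}+\frac{\delta_{j\beta}e_\alpha}{z}\right)e_i\nonumber\\
&\qquad+\delta_{\alpha\beta}\left(\delta_{ij}-2\xi e_ie_j\right)-\frac{\delta_{i\beta}\delta_{j\alpha}}{r+z}-\frac{\delta_{i\alpha}\delta_{j\beta}}{r+\zb}\,.
\end{align}
Helicity amplitudes follow by contracting with $(1,\pm i)/\sqrt2$. Table~\ref{tab:amps} collects all nonzero amplitudes, with the pair projected onto a normalized color singlet.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|l}
Splitting & Prefactor & Function\\ \hline
$q^+\to(g^+g^-)q^+$ & & $1/\zb+(1-\xi)/z+\xi$\\
$q^+\to(g^+g^+)q^+$ & $C_F\sqrt{1-\xi}/(\sqrt8\,\xi)$ & $1/(z\zb)$\\
$q^+\to(g^-g^-)q^+$ & & $(1-\xi)/(z\zb)$\\ \hline
$q^+\to(q^+\bar q'^-)q'^+$ & $C_F\sqrt{1-\xi}/(\sqrt3\,\xi)$ & $-\sqrt{z/\zb}\;\xi(1+\xi\zb)/(1-\xi z)$\\
$q^+\to(q^+\bar q'^+)q'^-$ & & $-\sqrt{z/\zb}\;\xi^2/(1-\xi z)$\\ \hline
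$g^+\to(g^+g^-)g^+$ & & $1/(\xi\zb)+(1-\xi)^2/(\xi z)+1-\xi-\xi/(1-\xi z)$\\
$g^+\to(g^+g^-)g^-$ & & $\xi z/\zb$\\
$g^+\to(g^+g^+)g^+$ & $C_A/\sqrt8$ & $1/(\xi z\zb)$\\
$g^+\to(g^+g^+)g^-$ & & $\xi/(z\zb)-\xi/(1-\xi z)-\xi/(1-\xi\zb)$\\
$g^+\to(g^-g^-)g^+$ & & $(1-\xi)^2/(\xi z\zb)$\\ \hline
$g^+\to(q^\pm\bar q^\mp)g^+$ & $T_R/\sqrt3$ & $\pm(1-\xi)(\zb/z)^{\pm1/2}$\\
$g^+\to(q^\pm\bar q^\mp)g^-$ & & $\pm\xi\,(z/\zb)^{\pm1/2}$
\end{tabular}
\caption{\label{tab:amps}The amplitude ${\cal A}$ is the prefactor of each block times the listed function. The singlet pair is in parentheses. For identical gluons, phase space is restricted to $z<1/2$.}
\end{table}

\paragraph{Rate.}
Collinear phase space is $ds\,d\xi\,dm_H^2\,dz/(16\pi^2)^2$. In terms of $\omega=R/\theta\in(0,1)$ we have $ds/s^2=d\omega^2/(rQ^2)$. The probability that a jet of type $i=q,g$ is a singlet in the window is therefore
\begin{equation}\label{eq:rate}
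dP_i=\left(\frac{\as(Q)}{2\pi}\right)^2\frac{dm_H^2}{Q^2}\,\frac{\xi\,d\xi}{1-\xi}\,W(\xi)\,G_i(\xi)\sum|{\cal A}|^2\,dz\,.
\end{equation}
The sum runs over final helicities and flavors. The weight $W$ accounts for the spectrum of parents, with $W=\xi^{N-1}$ for a spectrum $\propto p_\perp^{-N}$. We require $\xi>1/2$ so that the singlet is the hardest jet. At tree level $G_i=1$.

Beyond tree level the pair does not radiate at wide angles, so there is no Sudakov factor in $\rho$. Three effects remain: radiation into the jet from outside, and the endpoints $\xi\to1$ and $z\to0$.

\paragraph{Radiation from outside the jet.}
The third parton is color-connected to the rest of the event, and this system must leave the jet empty. The probability of this, averaged over $\omega^2$, is $G_i$. It is the same for every state of the pair. It contains non-global logarithms \cite{DS,BMS}, and we need to know that they do not add up to a power of $Q$.

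Invert the angular plane about the jet boundary. The jet then lies outside the unit disk, the rest of the event is at the origin, and the third parton is at distance $\omega$. The emission kernel is invariant under inversion. A dipole $(a,a')$ splits at a point $c$ at the rate
\begin{equation}
dt\,\frac{d^2x_c}{2\pi}\frac{x_{aa'}^2}{x_{ac}^2x_{ca'}^2}\,,\qquad
t=\frac{N_c}{\pi}\int_{k_0}^{Q}\frac{dk_t}{k_t}\as(k_t)=\frac{2N_c}{\beta_0}\log\frac{\as(k_0)}{\as(Q)}\,.
\end{equation}
This is the BFKL dipole kernel \cite{Mueller,Hatta}. Its eigenvalue on the dipole length $|x_{aa'}|$ is $4\log2$, so the mean total length of the dipole chain is $2^{4t}\omega$.

The chain starts at the origin and passes through every emitted gluon. If any gluon enters the jet, its length is at least one. By Markov's inequality, the jet stays empty with probability at least $1-2^{4t}\omega$. A quark has one chain and a gluon has two independent chains, so in both cases
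\begin{equation}\label{eq:G}
1\geq G_i\geq\int_0^{2^{-4t}}2\omega\,d\omega\,(1-2^{4t}\omega)^2=\frac{2^{-8t}}{6}\,.
\end{equation}
Since $t$ grows as $\log\log Q$, the factor $G_i$ falls at most as a power of $L$.

\paragraph{The endpoint $\xi\to1$.}
For a quark parent, the prefactor in Table~\ref{tab:amps} cancels the pole of Eq.~\eqref{eq:rate}. For a gluon parent, the integral over $\ell=-\log(1-\xi)$ diverges. In this region the parent is long-lived, with $s\simeq e^{-\ell}Q^2$. It must not radiate into the jet above that virtuality, which costs the jet mass Sudakov factor at squared mass $s$. The integral becomes
\begin{equation}\label{eq:end}
\int_0^\infty d\ell\,\exp\left(-\frac{\as C_A}{2\pi}\ell^2\right)=\frac{\pi}{\sqrt{2\as C_A}}\,,
\end{equation}
as for a Sudakov safe observable \cite{LT}. It is dominated by $\ell\sim\as^{-1/2}$, where single logarithms $\as\ell$ are small. Up to corrections that vanish with $\as(Q)$, gluon jets are thus described by the amplitudes at $\xi=1$ times Eq.~\eqref{eq:end}.

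\paragraph{The endpoint $z\to0$.}
No amplitude grows faster than $1/z$, and similarly for $\zb$. Pairs with $z=e^{-\ell}$ therefore have weight at most $\rho\,e^\ell d\ell$, up to a fixed power of $L$. They merge with colored jets at $\ell\simeq L$. The soft member of the pair cannot screen emissions harder than itself, so Eq.~\eqref{eq:sud} supplies a factor of at most $e^{-b\ell/4}$. The whole region $\ell>\log L$ is then bounded by $\rho\,L^{1-b/4}$ times a fixed power of $L$. Because $b\to\infty$, this is smaller than $\rho$ times any inverse power of $L$, and we can drop it.

\subsection{Comparison with Earlier Results}

The entries of Table~\ref{tab:amps} are limits of known triple-collinear amplitudes, which allows a check by hand at $z=\xi=1/2$. For $q\to(gg)q$, the squared functions sum over all four gluon helicity assignments to $89/2$. Multiplying by $(1-\xi)/\xi^2$ gives $89$, the value of the abelian splitting function of Ref.~\cite{CG} at $s_{12}=0$. For $g\to(gg)g$, photon decoupling relates our amplitude to the color-ordered one with the outside gluon in the middle. The squared functions sum to $347/3$. This agrees with the corresponding splitting function of Ref.~\cite{CampbellGlover}, with $\sqrt2g$ removed from each vertex.

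The table already limits every tagger at finite boost. The gluons from Higgs decay are in a superposition of $|{++}\rangle$ and $|{--}\rangle$. Average the quark-jet background over the parent helicity and the azimuth of the outside quark. Its density matrix then contains the projector onto both states, with a weight proportional to $(1+(1-\xi)^2)/(2z^2\zb^2)$, plus a positive remainder. That weight of pairs fragments exactly like the signal, and it is smallest for $z>(1-x)/2$. At lowest order in the hard splitting,
\begin{equation}\label{eq:ceil}
\epsilon_B(x)\geq\left(\frac{\as}{2\pi}\right)^2\frac{dm_H^2}{Q^2}\frac{C_F^2}{4}\left[\frac{x}{1-x^2}+\tanh^{-1}x\right]\int_{1/2}^1\frac{d\xi}{\xi}\,W G_q\left(1+(1-\xi)^2\right).
\end{equation}
As an illustration, take $Q=1$ TeV, the window $[110,150]$ GeV, $\as=0.09$, $W=\xi^5$ and $G_q=1$. Then $x/\epsilon_B\lesssim3\times10^6$, far above the gains found in Ref.~\cite{Larkoski}. Singlet jets are not what limits tagging at the LHC.

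At fixed coupling, Eq.~\eqref{eq:LP} falls to the singlet rate when $\nu\as CL=2\pi$. Increasing $\nu$ improves the rejection up to this point and no further. For quark jets with $\as=0.1$ and $\nu=2$, this requires $Q/m_H\sim10^5$. For the mass cut alone it requires $Q/m_H\sim10^{10}$.

\section{Likelihood at Infinite Boost}\label{sec:inf}

The pair is created at the scale $Q$ and resolved at the scale $m_H$. We now resum the logarithms between these scales and construct the likelihood on the resulting states.

\subsection{Theoretical Analysis}

\paragraph{Evolution.}
We use the following known properties of one-loop ERBL evolution \cite{ER,LB,BKM}. It acts on the amplitude as
\begin{equation}
{\cal A}\to e^{-\tau\Gamma}{\cal A}\,,\qquad \tau=\frac{2}{\beta_0}\log\frac{\as(m_H)}{\as(Q)}\,,
\end{equation}
where $\Gamma$ is symmetric in the inner product $\sum\int dz$. Its eigenfunctions correspond to twist-two operators of spin $j$. They are built from Gegenbauer polynomials, as $z\zb\,C^{5/2}_{j-2}(2z-1)$ for gluons and $\sqrt{z\zb}\,C^{3/2}_{j-1}(2z-1)$ for quarks. Its eigenvalues are the twist-two anomalous dimensions $\gamma_j\geq0$, which grow at least as $2C_F\log j$ at large $j$. They vanish only for the vector and axial currents $J^+$ and the total stress tensor $T^{++}$. The smallest nonzero eigenvalue is $C_F/2$, for the quark tensor current.

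The normalized eigenfunctions are bounded by constant multiples of $j^{5/2}z\zb$ and $j^{3/2}\sqrt{z\zb}$. The expansion coefficients of Table~\ref{tab:amps} therefore grow at most as $j^{5/2}$, times an integrable $\log(1-\xi)$. For large $\tau$ the factor $e^{-\gamma_j\tau}$ makes the series converge in norm, and as $\tau\to\infty$ only the zero modes remain. The normalized distribution of background jets $X$ in the window thus approaches
\begin{equation}\label{eq:pB}
p_B(X)=\sum_a|F_a(X)|^2\,,\qquad
F_a(X)=\langle X|\,c_a\frac{T^{++}}{(K^+)^2}+\sum_Jc_a^J\frac{J^+}{K^+}\,|0\rangle\,.
\end{equation}
The label $a$ runs over the parent and the outside parton. The matrix elements are invariant under boosts along the jet. They include all radiation and hadronization at and below the scale $m_H$.

\paragraph{Weights of the zero modes.}
A current has normalized wave function $e_J=\sqrt{6z\zb}$ in a $q\bar q'$ channel with opposite helicities. The matrix elements of $T^{++}$ are $2p^+p'^+$ for a gluon and $(p^++p'^+)\sqrt{p^+p'^+}$ for a quark. Crossing them, and dropping an overall sign, gives
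\begin{equation}\label{eq:eT}
e_T=\begin{cases}2\sqrt8\,z\zb\,,& g^+g^-\,,\\ \sqrt3\,(\zb-z)\sqrt{z\zb}\,,& q^\pm\bar q^\mp\ \text{of each flavor}\,,\end{cases}
\qquad \|e_T\|^2=\frac{16}{15}+\frac{n_f}{5}=\frac{31}{15}\,.
\end{equation}

For a quark parent, let $\lambda=-\log(1-\xi)$ and remove the factor $C_F\sqrt{1-\xi}/\xi$. The overlaps with $e_J$, for each flavor $q'$, and with $e_T$ are $-\sqrt2A_J$ and $A_T$, where
\begin{align}
A_J&=\int_0^1dz\,z\,\frac{\xi(1+\xi\zb)}{1-\xi z}=\lambda-\frac\xi2\,,\\
A_T&=2-\frac{2\xi}{3}+\int_0^1dz\,z(z-\zb)\frac{\xi(1+\xi\zb)}{1-\xi z}=\left(\frac2\xi-1\right)\lambda-\frac\xi2\,.
\end{align}
For a gluon parent at $\xi=1$, only the helicity-flip amplitudes overlap with the zero modes. Each of the $2n_f$ currents has squared overlap $1/8$, and the overlap with $e_T$ is $2-n_f/6=7/6$. The probabilities to lie in the window become
\begin{align}
P_q&=\left(\frac{\as(Q)}{2\pi}\right)^2\frac{dm_H^2}{Q^2}\,C_F^2\int_{1/2}^1\frac{d\xi}{\xi}\,WG_q\left[10A_J^2+\frac{15}{31}A_T^2\right],\label{eq:Pq}\\
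P_g&=\left(\frac{\as(Q)}{2\pi}\right)^2\frac{dm_H^2}{Q^2}\,\frac{\pi\,G_g}{\sqrt{2\as(Q)C_A}}\left[\frac54+\frac{245}{372}\right].\label{eq:Pg}
\end{align}
With Eq.~\eqref{eq:G}, any mixture of quark and gluon jets has
\begin{equation}\label{eq:P}
P=\rho^{1+o(1)}\,.
\end{equation}
This dominates the colored jets of Sec.~\ref{sec:LP}, and the endpoint region that we dropped.

Let $f$ be the fraction of this rate that comes from the stress tensor. For gluon jets, $f=49/142$. For quark jets, $f/(1-f)$ is $3/62$ times a weighted average of $A_T^2/A_J^2$. On $1/2\leq\xi<1$ we have
\begin{equation}
A_T-A_J=\left(\frac2\xi-2\right)\lambda\geq0\,,\qquad A_T-3A_J=\left(\frac2\xi-4\right)\lambda+\xi\leq\xi\,,\qquad \frac{A_J}{\xi}\geq2\log2-\frac12\,.
\end{equation}
Hence $1\leq A_T/A_J<4.13$. For every spectrum, gap probability and quark-gluon mixture, at leading order in $\as(m_H)$,
\begin{equation}\label{eq:f}
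0.046<f<0.453\,.
\end{equation}

\paragraph{Likelihood in the energy fraction.}
We now let $z$ be the softer subjet's energy fraction and set $c=1-2z\in[0,1]$. At leading order in $\as(m_H)$ the signal is uniform in $c$, so the likelihood equals the background density. Interference between the currents and the stress tensor is odd under $z\leftrightarrow\zb$ and cancels. Squaring $e_J$ and Eq.~\eqref{eq:eT} gives
\begin{equation}\label{eq:like}
{\cal L}(c)=(1-c^2)\left[\frac32(1-f)+\frac{30}{31}f\left(1+\frac{11}{4}c^2\right)\right].
\end{equation}
This is concave in $c^2$, and its slope at $c^2=0$ is negative when $f<31/66\approx0.47$. Equation~\eqref{eq:f} guarantees this, so ${\cal L}$ decreases with $c$. The optimal cut on $z$ keeps $z<x/2$. Integrating Eq.~\eqref{eq:like} over $c>1-x$, its ROC curve and the area under it (AUC) are
\begin{align}
\ROC_z(x)&=(1-f)\,\frac{3x^2-x^3}{2}+f\,\frac{225x^2-295x^3+165x^4-33x^5}{62}\,,\label{eq:roc}\\
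\mathrm{AUC}_z&=\frac38+\frac{11}{124}f\,.
\end{align}

\paragraph{A bound on every tagger.}
A general tagger also sees the flavor and polarization of the prongs, and the details of hadronization. We can bound all of this at once, with no expansion of the matrix elements in Eq.~\eqref{eq:pB}. By the trace anomaly \cite{CDJ}, $T^\mu_{\ \mu}=-(\beta_0\as/8\pi+\cdots)\,G^a_{\mu\nu}G^{a\,\mu\nu}$, so the signal distribution is
\begin{equation}
p_H(X)\propto|\langle X|T^\mu_{\ \mu}|0\rangle|^2\,.
\end{equation}

Go to the rest frame of $X$, where $n\propto(1,\hat n)$, and group states into orbits under rotations. On each orbit $p_H$ is constant. The amplitude $F_a$ depends on the orientation only through $\hat n$, up to a phase, and is a polynomial of degree at most two in $\hat n$. Conservation of the stress tensor gives $\langle X|T^{0\mu}|0\rangle=0$. Likewise $\langle X|J^0|0\rangle=0$ for every current except the anomalous singlet axial current $J_5$. The mean of $F_a$ over $\hat n$ is therefore
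\begin{equation}
\bar F_a=-\frac{c_a}{3m_H^2}\langle X|T^\mu_{\ \mu}|0\rangle+\frac{c_a^5}{m_H}\langle X|J_5^0|0\rangle\,.
\end{equation}
Reversing the parent and outside helicities reverses the sign of $c^5_a/c_a$. The cross term cancels for unpolarized parents, and so
\begin{equation}\label{eq:dom}
\sum_a|\bar F_a|^2\geq f\eta\,p_H(X)\,.
\end{equation}
Here $\eta$ is the fraction of the norm of $T^{++}|0\rangle$, at mass $m_H$, that has spin zero. It is positive and independent of the boost. At lowest order $|\langle g^\pm g^\pm|T^\mu_{\ \mu}|0\rangle|=\beta_0\as m_H^2/4\pi$ for each of eight colors, and
\begin{equation}
\eta=\frac{15}{31}\cdot8\left(\frac{\beta_0\as(m_H)}{12\pi}\right)^2\approx2\times10^{-3}\,.
\end{equation}

If a tagger ignores the orientation, Eq.~\eqref{eq:dom} shows at once that it accepts at least a fraction $f\eta\,x$ of the background. A general tagger could favor orientations where $F_a$ is small, and we control this with an elementary inequality of Remez type. Let $\phi(\hat n)\in[0,1]$ be the acceptance on an orbit, averaged over rotations about $\hat n$. Let $x_0=\langle\phi\rangle$ be its mean over the sphere. We claim that every polynomial $F$ of degree at most two obeys
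\begin{equation}\label{eq:remez}
\langle\phi\,|F|^2\rangle\geq\kappa\,x_0^9\,|\bar F|^2\,,\qquad \kappa=\left(\frac{2}{\pi e}\right)^8.
\end{equation}

To prove this, put the pole where $|F|$ takes its maximum $M\geq|\bar F|$. On a great circle through the pole, with angle $\chi\in(0,2\pi)$, the function $e^{2i\chi}F$ is a polynomial of degree at most four in $e^{i\chi}$. Each of its roots $\zeta_k$ satisfies
\begin{equation}
\frac{|e^{i\chi}-\zeta_k|}{|1-\zeta_k|}\geq\frac{|e^{i\chi}-\zeta_k|}{1+|\zeta_k|}\geq\left|\sin\frac{\chi-\arg\zeta_k}{2}\right|\equiv u_k\,.
\end{equation}
Thus $|F|\geq Mu_1u_2u_3u_4$, with $u_k=1$ for any missing root. The uniform measure on the sphere has density $|\sin\chi|/4\leq1/4$ on each circle. The set $u_k<\delta$ then has measure at most $\arcsin\delta\leq\pi\delta/2$. It follows that
\begin{equation}
\langle\phi\log u_k\rangle\geq\int_0^{x_0}dx'\,\log\frac{2x'}{\pi}=x_0\log\frac{2x_0}{\pi e}\,.
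\end{equation}
Jensen's inequality, $\langle\phi|F|^2\rangle\geq x_0\exp(\langle\phi\log|F|^2\rangle/x_0)$, now gives Eq.~\eqref{eq:remez}.

Apply this to each $F_a$, use Eq.~\eqref{eq:dom}, and average over orbits with weight $p_H$. The average of $x_0$ is $x$, and $x_0^9$ is convex. Random selection supplies an upper bound, so at infinite boost
\begin{equation}\label{eq:floor}
\kappa f\eta\,x^9\leq\ROC(x)\leq x\,.
\end{equation}
The constant is not optimized. What matters is that Eq.~\eqref{eq:f} keeps it positive uniformly in the boost. Combining Eqs.~\eqref{eq:eps}, \eqref{eq:P} and \eqref{eq:floor}, the optimal improvement of the signal-to-background ratio is
\begin{equation}
\frac{x}{\epsilon_B(x)}=\rho^{-1+o(1)}=\left(\frac{p_\perp R}{m_H}\right)^{2+o(1)}\,,
\end{equation}
which is Eq.~\eqref{eq:main}. The mass cut attains this power, and all further information in the jet gains at most a bounded factor.

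\subsection{Comparison with Earlier Results}

Three conclusions of the fixed-order analysis change at infinite boost. The leading-order improvement in $S/B$ found in Ref.~\cite{Larkoski} is independent of $p_\perp$, while the optimum grows as $p_\perp^2$ up to logarithms. The perfect discrimination argued there for jets in the window holds for the colored component. That component becomes a vanishing fraction of the window, and the full sample obeys Eq.~\eqref{eq:floor}. Finally, the leading-order likelihood selects large $z$, because the background has a soft singularity. Evolution removes the singularity. That cut then has an AUC of $1-\mathrm{AUC}_z>0.58$, which is worse than random selection, while the opposite cut has an AUC between $0.37$ and $0.42$.

The limit is approached very slowly. The tensor current decays only as $e^{-C_F\tau}=(\as(Q)/\as(m_H))^{8/23}$. There is thus no conflict with the simulations of Ref.~\cite{Larkoski}, which have $L\lesssim4$, or with the numerical estimates of Ref.~\cite{Koller}.

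\section{Conclusions}\label{sec:concs}

We have found the rate at which optimal $H\to gg$ tagging improves with boost, and the limiting form of its likelihood. Color separates signal from background until the only QCD jets left are color singlets. Their probability fixes the exponent in Eq.~\eqref{eq:main}. Their structure is that of the conserved currents and the stress tensor, and the trace anomaly prevents them from being separated perfectly from Higgs decays.

These results hold under the assumptions of Sec.~\ref{sec:setup}. We have run no simulations and claim no numerical gain at LHC energies. Hadronization outside the jet and subleading color would modify $G$. The exponent is unchanged if $G$ falls more slowly than every power of $Q$, and singlets still dominate the window if it falls as any fixed power. Electroweak splittings such as $q\to qZ^*$ also produce singlet jets. They lie outside the QCD problem studied here, and would add to the background.

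Our bounds concern information inside the jet. Every QCD singlet has a companion parton outside it, so an isolation requirement does add information, acting like a larger $R$. Parton showers with only leading-power splittings do not contain the amplitudes of Table~\ref{tab:amps}. Equation~\eqref{eq:ceil} therefore gives an independent ceiling against which very large rejections learned from simulation can be tested.

\begin{thebibliography}{99}
\bibitem{NP} J.~Neyman and E.~S.~Pearson, Phil. Trans. Roy. Soc. Lond. A \textbf{231} (1933) 289.
\bibitem{Larkoski} A.~J.~Larkoski, \emph{Systematically Constructing the Likelihood for Boosted $H\to gg$ Decays}, arXiv:2411.10539.
\bibitem{NLO} A.~J.~Larkoski, \emph{Binary Discrimination Through Next-to-Leading Order}, arXiv:2309.14417.
\bibitem{ring} A.~Buckley, G.~Callea, A.~J.~Larkoski and S.~Marzani, \emph{An Optimal Observable for Color Singlet Identification}, arXiv:2006.10480.
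\bibitem{Khosa} C.~K.~Khosa and S.~Marzani, \emph{Higgs boson tagging with the Lund jet plane}, arXiv:2105.03989.
\bibitem{D2} A.~J.~Larkoski, I.~Moult and D.~Neill, \emph{Analytic Boosted Boson Discrimination}, arXiv:1507.03018.
\bibitem{DSS} M.~Dasgupta, L.~Schunk and G.~Soyez, \emph{Jet shapes for boosted jet two-prong decays from first-principles}, arXiv:1512.00516.
\bibitem{Geuskens} J.~Geuskens et al., \emph{Fundamental limit of jet tagging}, arXiv:2411.02628.
\bibitem{SURF} I.~Pang, D.~A.~Faroughy, D.~Shih, R.~Das and G.~Kasieczka, \emph{SURFing to the Fundamental Limit of Jet Tagging}, arXiv:2511.15779.
\bibitem{Koller} S.~Koller and H.~Reyes-Gonz\'alez, \emph{The fundamental limit of jet tagging: Beyond top jets}, arXiv:2607.29508.
\bibitem{BBL} J.~D.~Bjorken, S.~J.~Brodsky and H.~J.~Lu, Phys. Lett. B \textbf{286} (1992) 153.
\bibitem{LBK} H.~J.~Lu, S.~J.~Brodsky and V.~A.~Khoze, \emph{QED-Induced Rapidity-Gap Events at the $Z$ Peak}, hep-ph/9305296.
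\bibitem{EllisRoss} J.~Ellis and D.~A.~Ross, \emph{Search for Large Rapidity Gap Events in $e^+e^-$ Annihilation}, hep-ph/9506266.
\bibitem{KMQS} Z.-B.~Kang, Y.-Q.~Ma, J.-W.~Qiu and G.~Sterman, \emph{Heavy Quarkonium Production at Collider Energies: Factorization and Evolution}, arXiv:1401.0923.
\bibitem{FLMR} S.~Fleming, A.~K.~Leibovich, T.~Mehen and I.~Z.~Rothstein, arXiv:1207.2578.
\bibitem{ER} A.~V.~Efremov and A.~V.~Radyushkin, Phys. Lett. B \textbf{94} (1980) 245.
\bibitem{LB} G.~P.~Lepage and S.~J.~Brodsky, Phys. Rev. D \textbf{22} (1980) 2157.
\bibitem{DGPT} M.~Diehl, T.~Gousset, B.~Pire and O.~Teryaev, hep-ph/9805380.
\bibitem{DGP} M.~Diehl, T.~Gousset and B.~Pire, hep-ph/0003233.
\bibitem{BPS} C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, hep-ph/0109045.
\bibitem{DS} M.~Dasgupta and G.~P.~Salam, hep-ph/0104277.
\bibitem{BMS} A.~Banfi, G.~Marchesini and G.~Smye, hep-ph/0206076.
\bibitem{Mueller} A.~H.~Mueller, Nucl. Phys. B \textbf{415} (1994) 373.
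\bibitem{Hatta} Y.~Hatta, arXiv:0810.0889.
\bibitem{LT} A.~J.~Larkoski and J.~Thaler, arXiv:1307.1699.
\bibitem{CG} S.~Catani and M.~Grazzini, hep-ph/9908523.
\bibitem{CampbellGlover} J.~M.~Campbell and E.~W.~N.~Glover, hep-ph/9710255.
\bibitem{BKM} V.~M.~Braun, G.~P.~Korchemsky and D.~M\"uller, \emph{The Uses of Conformal Symmetry in QCD}, hep-ph/0306057.
\bibitem{CDJ} J.~C.~Collins, A.~Duncan and S.~D.~Joglekar, Phys. Rev. D \textbf{16} (1977) 438.
\end{thebibliography}

\end{document}
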